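\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{\bf How many parties does local incompatibility need\\ to violate a Bell inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Incompatible qubit measurements are known to violate some Bell inequality if enough parties perform them, but the existing proof neither bounds the number of parties nor identifies the state. In this note, we show that $4.03/(1-\eta_0)$ parties sharing a stabilizer state always suffice, where $\eta_0$ is the white-noise visibility at which the measurements become compatible. This order is optimal: for \emph{every} incompatible family of qubit measurements, the $N$-party Bell threshold exceeds $\eta_0$ by an amount of order exactly $1/N$. GHZ states cannot be used instead. Going beyond qubits, we prove that noisy projective measurements lead to Bell non-locality exactly when they are incompatible, for qutrits and in all sufficiently large dimensions.
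\end{abstract}
\medskip
{\bf Keywords:} Bell-test; incompatibility; joint measurability; multipartite non-locality; stabilizer states; white noise
\vspace{0.5cm}

It has been maintained that a Bell-test reveals nothing beyond the incompatibility of each party's own observables \cite{Khrennikov}, since the CHSH inequality holds whenever the two observables of one party commute \cite{KT}. Aerts and Sassoli de Bianchi replied that the relevant incompatibility is that of the joint measurements, and that it passes to the local level only because these are represented as tensor products \cite{AS}. Both positions rest on a necessary condition for a violation. Even in the tensor product setting, which we keep throughout, Bell-tests can be said to be about incompatibility only to the extent that the converse holds.

The converse is true for two binary measurements \cite{WPF}, but false for general bipartite tests \cite{HQB,BV}. The strongest positive result is due to Pl\'avala, G\"uhne and Quintino \cite{PGQ}: every incompatible family of \emph{qubit} measurements violates some Bell inequality when sufficiently many parties all perform it. Their proof is by contradiction. They ask whether the number of parties can be bounded, and whether the states can be taken from a known class, such as GHZ or Dicke states. They also show that their theorem would extend to higher dimensions if there were no bound entangled states with a negative partial transpose. That route is now closed, as such states exist \cite{Faisal}. Here we bound the number of parties optimally, identify a sufficient class of states, and obtain exact thresholds beyond qubits.

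To be precise, let us call a \emph{table} an array $K=(K_{a|x})$ of Hermitian operators on $\mathbb{C}^d$, indexed by finitely many settings $x$ and outcomes $a$. A \emph{strategy} $\lambda$ assigns an outcome $\lambda_x$ to each setting. We write
\begin{equation}
K(\lambda)=\sum_x K_{\lambda_x|x},\qquad \langle K,K'\rangle=\sum_{a,x}\Tr (K_{a|x}K'_{a|x}).
\end{equation}
A table $M$ is a \emph{family} of measurements if $M_{a|x}\geq 0$ and $\sum_a M_{a|x}=\I$. The family is \emph{compatible} if there are operators $G_\lambda\geq 0$, forming a parent measurement, such that
\begin{equation}
M_{a|x}=\sum_{\lambda:\,\lambda_x=a}G_\lambda .
\label{parent}
\end{equation}
When $N$ parties perform $M$ on a state $\rho$, they obtain the probabilities ${\cal P}(\vec a|\vec x)=\Tr(\rho\bigotimes_i M_{a_i|x_i})$. These are \emph{local} if they are a mixture of deterministic behaviors, in which party $i$ follows a strategy $\lambda^i$. Equivalently, $\sum_{\vec a,\vec x}c(\vec a|\vec x){\cal P}(\vec a|\vec x)\geq 0$ for every \emph{Bell functional} $c$, by which we mean real coefficients satisfying
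\begin{equation}
\sum_{\vec x}c(\lambda^1_{x_1},\dots,\lambda^N_{x_N}|\vec x)\geq 0\quad\text{for all }\lambda^1,\dots,\lambda^N .
\label{bell}
\end{equation}
We say that $M$ is \emph{$N$-local} if these probabilities are local for every $\rho$.

Adding white noise to $M$ gives the families
\begin{equation}
M^\eta_{a|x}=\eta M_{a|x}+(1-\eta)\frac{\Tr M_{a|x}}{d}\,\I,\qquad 0\leq\eta\leq 1.
\end{equation}
Compatibility and $N$-locality are closed conditions, and both survive further noise. So, $M^\eta$ is compatible exactly on an interval $[0,\eta_0]$, and $N$-local exactly on an interval $[0,\eta_N]$, with $\eta_N\geq\eta_0$. Moreover $\eta_0\geq 1/(d+1)$, as one sees by using the parent $d\,|\psi\rangle\langle\psi|$, with $\psi$ a uniformly distributed unit vector, and answering $a$ with probability $\langle\psi|M_{a|x}|\psi\rangle$. In this notation, the theorem of \cite{PGQ} says that $\eta_N\to\eta_0$ for qubits. We will prove the following three statements.

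\medskip
\noindent{\bf (I)} \emph{Let $M$ be an incompatible family of qubit measurements. For every $N\geq 4.03/(1-\eta_0)$, there is an $N$-qubit stabilizer state on which $M$ violates a Bell inequality.}

\medskip
\noindent{\bf (II)} \emph{Let $M$ be an incompatible family in any dimension $d$. For every $N$,}
\[
\eta_N\geq\eta_0+\frac{\eta_0(1-\eta_0)\ln 2}{(d-1)N}.
\]

\noindent{\bf (III)} \emph{Let $d=2$, $d=3$ or $d\geq d_0$, where $d_0$ is an absolute constant, and let $H_d=1+\frac12+\dots+\frac1d$. Some finite family of rank-one projective measurements on $\mathbb{C}^d$, performed with visibility $\eta$ by sufficiently many parties, violates a Bell inequality if and only if}
\[
\eta>\frac{H_d-1}{d-1}.
\]

The value in (III) is the known compatibility threshold of the set of all such measurements \cite{WJD,QVB,UMG}. It equals $5/12$ for qutrits, and the case $d=2$ is contained in \cite{PGQ}.

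Statements (I) and (II) combine into a single law. If $\eta_N>\eta_0$, the family $M^{\eta_N}$ is $N$-local and has compatibility threshold $\eta_0/\eta_N$, so (I) forces $N<4.03/(1-\eta_0/\eta_N)$. Hence, for every incompatible family of qubit measurements and every $N$,
\begin{equation}
\frac{\eta_0(1-\eta_0)\ln 2}{N}\;\leq\;\eta_N-\eta_0\;\leq\;\frac{4.03}{N}.
\label{law}
\end{equation}
For special families, like two noisy Pauli measurements, an upper bound of this order follows from Mermin's inequality \cite{Mermin}. The point of (\ref{law}) is that it holds with no assumption on the settings, the outcomes or the symmetry of the measurements.

Let us begin with (I). Following \cite{PGQ}, which builds on \cite{AMH}, we use a witness of incompatibility to turn local probabilities into a separable operator. We then test this operator with two random error-detecting codes, adapting the hashing idea of \cite{BDSW}.

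Put $n=\lfloor N/2\rfloor$. Since $\ln y\geq 1-1/y$, the assumption on $N$ gives
\[
n\ln\frac{1+\eta_0}{2\eta_0}\geq\frac{N-1}{2}\,\frac{1-\eta_0}{1+\eta_0}\geq\frac{3.03+\eta_0}{2(1+\eta_0)}\geq 1.0075>\ln(1+\sqrt3).
\]
We can therefore fix $\eta'\in(\eta_0,1)$ with $\big(\frac{1+\eta'}{2\eta'}\big)^n>1+\sqrt3$. The tables of the form (\ref{parent}), with arbitrary $G_\lambda\geq0$, make up a closed convex cone that does not contain $M^{\eta'}$. By separation, there is a table $W$ with $W(\lambda)\geq 0$ for all $\lambda$, and $\langle W,M^{\eta'}\rangle<0$. The affine function $\eta\mapsto\langle W,M^\eta\rangle$ is non-negative at $\eta_0>0$ and negative at $\eta'$, hence positive at $0$. Rescale $W$ so that $\langle W,M^0\rangle=\frac12$. Then $\langle W,M\rangle<\frac12(1-1/\eta')$.

Now define $F_{a|x}=(\Tr W_{a|x})\I-W_{a|x}$. As $d=2$, the operators $F(\lambda)$ and $W(\lambda)$ have the same eigenvalues, and $\Tr F_{a|x}=\Tr W_{a|x}$. Thus,
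\begin{equation}
F(\lambda)\geq 0,\qquad \sum_{a,x}\Tr F_{a|x}\,\Tr M_{a|x}=1,\qquad \varrho:=\langle F,M\rangle=1-\langle W,M\rangle>\frac{1+\eta'}{2\eta'} .
\label{witness}
\end{equation}
In particular, $\varrho^n>1+\sqrt3$.

It is enough to use $2n$ parties, leaving a possible extra one in the state $|0\rangle$. We split them into two groups of $n$. For $j=1,2$, let $U_j$ be a Clifford unitary on $n$ qubits, and let $V_j|\psi\rangle=U_j(|\psi\rangle|0\cdots0\rangle)$ be the corresponding encoding of one qubit. With $|\psi_-\rangle$ the singlet, our state and our functional are
\begin{align}
|\Psi\rangle&=(V_1\otimes V_2)|\psi_-\rangle,\label{state}\\
c(\vec a|\vec x)&=\Tr\Big[V_1^\dagger\Big(\bigotimes_{i\leq n}F_{a_i|x_i}\Big)V_1\;V_2^\dagger\Big(\bigotimes_{i>n}F_{a_i|x_i}\Big)V_2\Big].\label{functional}
\end{align}
The vector $|\Psi\rangle$ is a stabilizer state. In the sum (\ref{bell}), each $F_{a_i|x_i}$ gets replaced by $F(\lambda^i)\geq0$, and we obtain the trace of a product of two positive operators. So, $c$ is a Bell functional.

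To find its quantum value, consider the linear maps
\[
\Lambda(X)=\sum_{a,x}\Tr(XM_{a|x})\,F_{a|x},\qquad {\cal L}_j(X)=V_j^\dagger\,\Lambda^{\otimes n}(V_jXV_j^\dagger)\,V_j .
\]
If $\mathbb{S}$ is the swap of two qubits, then $\Tr(AB)=\Tr[\mathbb{S}(A\otimes B)]$, and the value of $c$ on $|\Psi\rangle$ is
\begin{equation}
\Tr\big[\mathbb{S}\,({\cal L}_1\otimes{\cal L}_2)(|\psi_-\rangle\langle\psi_-|)\big].
\label{value}
\end{equation}
We choose $U_1$ and $U_2$ independently and uniformly at random. The Clifford group is a unitary 2-design \cite{DCEL}, so the average of $U^\dagger\Lambda^{\otimes n}(UXU^\dagger)U$ coincides with its Haar average, which has the form $\alpha X+\beta(\Tr X)\I$. Averaging changes neither the trace of $\Lambda^{\otimes n}$ as a linear map, nor the number $\Tr\Lambda^{\otimes n}(\I)$. By (\ref{witness}), these equal $\varrho^n$ and $1$. With $D=2^n$, we get $\alpha D^2+\beta D=\varrho^n$ and $\alpha D+\beta D^2=1$, that is,
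\begin{equation}
\alpha=\frac{D\varrho^n-1}{D(D^2-1)},\qquad \beta=\frac{D-\varrho^n}{D(D^2-1)} .
\end{equation}
Each ${\cal L}_j$ thus averages to the qubit map $X\mapsto\alpha X+\beta(\Tr X)\I$, and (\ref{value}) averages to
\begin{equation}
-\alpha^2+2\alpha\beta+2\beta^2=\tfrac12\big[(\alpha+2\beta)^2-3\alpha^2\big].
\label{average}
\end{equation}
Up to the positive factor $D(D^2-1)$, the numbers $\alpha+2\beta$ and $\sqrt3\,\alpha-(\alpha+2\beta)$ equal
\[
(D-2)\varrho^n+2D-1\qquad\text{and}\qquad D\big[(\sqrt3-1)\varrho^n-2\big]+2\varrho^n+1-\sqrt3 .
\]
Both are positive, because $\varrho^n>1+\sqrt3=2/(\sqrt3-1)$. So, (\ref{average}) is negative, and at least one pair $U_1,U_2$ produces a violation. This proves (I).

We turn to (II). We expand around the compatibility threshold, in the spirit of the construction of maps with finitely many positive tensor powers in \cite{MRW}. The perturbation allowed there is exponentially small in $N$. To reach order $1/N$, we compare every term of the expansion with the unperturbed value itself.

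Fix a state $\rho$ and a Bell functional $c$, and consider the multilinear function of $N$ tables
\[
Z(K^1,\dots,K^N)=\sum_{\vec a,\vec x}c(\vec a|\vec x)\,\Tr\Big(\rho\bigotimes_iK^i_{a_i|x_i}\Big).
\]
We have $Z\geq0$ whenever all the $K^i$ are families and at most one of them is incompatible. Indeed, the parties with compatible families can perform their parent measurements, and conditionally on the results, the behavior of the one remaining party is a mixture of strategies.

Put $J=M^{\eta_0}$, $\Delta=M-M^0$ and $\zeta=\eta_0/(d-1)$. For a set $S$ of parties, let $Z_S(K)$ be the value of $Z$ with $K$ in the slots belonging to $S$ and $J$ in all others. Let $Z_\emptyset=Z(J,\dots,J)\geq0$.

The two families $K_\pm=M^0\pm\zeta\Delta$ are compatible. For $K_+$ this holds because $\zeta\leq\eta_0$. For $K_-$, apply the positive unital map $X\mapsto[(\Tr X)\I-X]/(d-1)$ to a parent of $J$. Substituting $M^0=\frac12(K_++K_-)$ in $Z_S(M^0)$, and $\zeta\Delta=\frac12(K_+-K_-)$ in $Z_S(\zeta\Delta)$, we find the same non-negative terms, in the second case with signs. Therefore,
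\begin{equation}
|Z_S(\Delta)|\leq\zeta^{-|S|}Z_S(M^0).
\label{first}
\end{equation}
Next, $J=\eta_0M+(1-\eta_0)M^0$. If we substitute this in one slot, while all other slots hold compatible families, the term containing $M$ is non-negative and can be dropped. Doing so successively in the slots of $S$ gives
\begin{equation}
Z_\emptyset\geq(1-\eta_0)^{|S|}Z_S(M^0).
\label{second}
\end{equation}
Since $M^\eta=J+(\eta-\eta_0)\Delta$, inequalities (\ref{first}) and (\ref{second}) yield, for $\eta\geq\eta_0$,
\[
Z(M^\eta,\dots,M^\eta)=\sum_S(\eta-\eta_0)^{|S|}Z_S(\Delta)\geq Z_\emptyset\left[2-\Big(1+\frac{\eta-\eta_0}{\zeta(1-\eta_0)}\Big)^N\right].
\]
The bracket is non-negative when $\eta-\eta_0\leq\zeta(1-\eta_0)(\ln2)/N$. As $\rho$ and $c$ were arbitrary, (II) follows.

Could the states (\ref{state}) be replaced by GHZ states? They cannot. Let the parties share $z_0|0\cdots0\rangle+z_1|1\cdots1\rangle$, and let party $i$ measure the spin along any direction, with polar angles $(\theta_i,\varphi_i)$ and visibility $\eta$. All directions being allowed, the choice of local bases is immaterial. The mean product of the $\pm1$ outcomes of a set $S$ of parties is
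\[
|z_0|^2\prod_{i\in S}\eta\cos\theta_i+|z_1|^2\prod_{i\in S}(-\eta\cos\theta_i),
\]
plus the term $2\,\mathrm{Re}\big(\bar z_0z_1\prod_i\eta\sin\theta_i\,e^{-\mathrm{i}\varphi_i}\big)$ when $S$ contains everyone. As hidden variables, take a sign $\epsilon$, equal to $+1$ with probability $|z_0|^2$, and independently of it, angles $\chi_1,\dots,\chi_N$ with density $1+2\,\mathrm{Re}\big(\bar z_0z_1e^{-\mathrm{i}\sum_i\chi_i}\big)\geq 0$ relative to the uniform law. Using a sign response as in Bell's model \cite{Bell}, let party $i$ output $\pm1$ with mean
\[
R_i=\epsilon\,\eta\cos\theta_i+\frac{\pi\eta}{2}\sin\theta_i\;\mathrm{sgn}\cos(\chi_i-\varphi_i).
\]
This is legitimate if $\eta\leq2/\sqrt{4+\pi^2}\approx0.537$, since then $|R_i|\leq1$. The uniform averages over $\chi_i$ of $R_i$ and of $e^{-\mathrm{i}\chi_i}R_i$ are $\epsilon\,\eta\cos\theta_i$ and $\eta\sin\theta_i\,e^{-\mathrm{i}\varphi_i}$, so the model reproduces all the above correlations. Finite incompatible families of these measurements exist for every $\eta>1/2$. Hence, there are incompatible qubit measurements for which no GHZ state, with any number of parties, violates any Bell inequality.

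We now leave the qubit case. The proof of (I) used $d=2$ to pass from $W$ to a positive table $F$. In higher dimensions we replace positivity by a bound on the Hilbert--Schmidt norm $\|\cdot\|_2$, and the codes by a random state. Random constructions of Bell violations go back to \cite{PG,BrV}, and related estimates for tensor powers of operators appear in \cite{AMH2}. What we need is the following criterion.

\medskip
\noindent{\bf (IV)} \emph{Let $M$ be a family in any dimension, with $\ell$ strategies. Suppose that a table $F$ and real numbers $w_{a|x}$ satisfy}
\begin{equation}
\|F(\lambda)\|_2\leq w(\lambda):=\sum_xw_{\lambda_x|x}\ \ \text{for all }\lambda,\qquad\sum_{a,x}w_{a|x}\Tr M_{a|x}=1,\qquad\varrho=\langle F,M\rangle>1 .
\label{criterion}
\end{equation}
\emph{Then $M$ is not $N$-local as soon as $\varrho^N>2N\ln\ell+4$.}

\medskip
By (\ref{witness}), every incompatible qubit family meets this criterion, with $w_{a|x}=\Tr F_{a|x}$. To prove (IV), let $g\in\mathbb{C}^k$ have independent standard complex Gaussian entries. For a Hermitian $A$ with eigenvalues $a_j$, put $Q(A)=\langle g|A|g\rangle-\Tr A$. In the eigenbasis of $A$, the $|g_j|^2$ are independent exponential variables of mean $1$. So, if $A\leq r\I$ with $0<r<1$,
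\begin{equation}
\ln\E\,e^{Q(A)}=\sum_j\big[-\ln(1-a_j)-a_j\big]\leq\frac{\|A\|_2^2}{2(1-r)} .
\label{mgf}
\end{equation}
In particular, $\E\,e^{|Q(A)|/2}\leq2e^{1/4}$ when $\|A\|_2\leq1$.

Take $k=d^N$, and let $\Omega=\Omega(g)$ be the smallest number such that
\[
\Big|Q\Big(\bigotimes_iF(\lambda^i)\Big)\Big|\leq\Omega\prod_iw(\lambda^i)\quad\text{for all }\lambda^1,\dots,\lambda^N .
\]
The Hilbert--Schmidt norm is multiplicative, so summing over the strategies gives $\E\,e^{\Omega/2}\leq2e^{1/4}\ell^N$. By construction,
\[
c(\vec a|\vec x)=\Omega\prod_iw_{a_i|x_i}-Q\Big(\bigotimes_iF_{a_i|x_i}\Big)
\]
is a Bell functional. We evaluate it on the unnormalized state $|g\rangle\langle g|$. The first term contributes $\Omega Y$, where $Y=\langle g|B^{\otimes N}|g\rangle$ and $B=\sum_{a,x}w_{a|x}M_{a|x}$. The expectation of $B$ in any state is an average of the numbers $w(\lambda)\geq0$, so $B\geq0$. Also $\Tr B=1$, whence $\E Y=1$ and $\E Y^2\leq2$. Applying Jensen's inequality twice, for the probability measure with density $Y$, we get
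\[
\tfrac12\,\E[\Omega Y]=\E\big[Y\ln(e^{\Omega/2}/Y)\big]+\E[Y\ln Y]\leq\ln\E\,e^{\Omega/2}+\ln\E Y^2\leq N\ln\ell+2 .
\]
The second term contributes $-\varrho^N$ on average, because $\E[Q(A)\langle g|A'|g\rangle]=\Tr(AA')$ for all Hermitian $A,A'$. The average value of $c$ is thus at most $2N\ln\ell+4-\varrho^N<0$, and some $g$ gives a violation. This proves (IV).

Let us apply this to (III). Below the stated threshold the measurements are compatible \cite{WJD,QVB,UMG}, so only the ``if'' part needs a proof. Let $u_1,\dots,u_d$ be a Haar-random orthonormal basis. We claim that, in the dimensions listed in (III), every traceless Hermitian $G$ satisfies
\begin{equation}
f(G):=\E\max_a\,\langle u_a|G|u_a\rangle\leq c_d\|G\|_2,\qquad c_d=\frac{H_d-1}{\sqrt{d(d-1)}} .
\label{key}
\end{equation}

Assume this for the moment, and let $\eta>(H_d-1)/(d-1)$. We can choose $c'>c_d$ so that $\kappa=\sqrt{(d-1)/d}\,/c'$ satisfies $\kappa\eta>1$. The function averaged in (\ref{key}) is 1-Lipschitz in $G$. The law of large numbers, applied on a finite net of the unit sphere, then provides $m$ bases, with projections $P_{a|x}$, such that
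\[
\frac1m\sum_x\max_a\Tr(GP_{a|x})\leq c'\|G\|_2\quad\text{for all traceless Hermitian }G .
\]
For $G=\frac1m\sum_x(P_{\lambda_x|x}-\I/d)$, the left-hand side is at least $\|G\|_2^2$, so this operator has norm at most $c'$. Define
\[
F_{a|x}=\frac1{md}\Big[\frac{\I}{d}+\kappa\Big(P_{a|x}-\frac{\I}{d}\Big)\Big],\qquad w_{a|x}=\frac1{md}.
\]
Then $d^2\|F(\lambda)\|_2^2\leq1/d+(\kappa c')^2=1$, while $w(\lambda)=1/d$. The normalization in (\ref{criterion}) holds for the family $P^\eta$, and $\langle F,P^\eta\rangle=[1+\kappa\eta(d-1)]/d>1$. So, (III) follows from (IV).

It remains to establish (\ref{key}). For a unit vector $\phi$, the variables $X_a=d\,|\langle\phi|u_a\rangle|^2$ can be realized as $X_a=dE_a/\sum_bE_b$, with the $E_a$ independent exponential variables of mean $1$. The sum $\sum_bE_b$ is independent of $X=(X_a)$, hence
\begin{equation}
\E[E_a\,|\,X]=X_a,\qquad\E\max_aX_a=\E\max_aE_a=H_d .
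\label{dirichlet}
\end{equation}
It follows that (\ref{key}) is an equality for the non-negative multiples of $|\phi\rangle\langle\phi|-\I/d$. For $d=2$ there are no other cases.

For $d=3$, let $\gamma_1>\gamma_2>\gamma_3$ be the eigenvalues of $G$; degenerate cases follow by continuity. Put $p=\gamma_1-\gamma_2$, $q=\gamma_2-\gamma_3$ and $y_a=\langle u_a|G|u_a\rangle$. Let $\mu_1\geq\mu_2$ be the eigenvalues of $G$ compressed to the span of $u_1,u_2$. It is known \cite{Bary} that $(\mu_1,\mu_2,y_1)$ is uniformly distributed on the polytope
\[
\gamma_1\geq\mu_1\geq\gamma_2\geq\mu_2\geq\gamma_3,\qquad\mu_1\geq y_1\geq\mu_2 .
\]
By symmetry, we may restrict to $y_1\geq y_2\geq y_3$. Since $\mu_1+\mu_2=y_1+y_2=-y_3$, the density of $y$ is proportional to the length of the interval allowed for $\mu_1$, which is the positive part of
\[
\min(p,\;q,\;\gamma_1-y_1,\;y_3-\gamma_3).
\]
In the coordinates $(y_1-y_2,\,y_2-y_3)$, let ${\cal Q}(p,q)$ be the quadrilateral with vertices $(0,0)$, $(p+q/2,0)$, $(p,q)$ and $(0,q+p/2)$. For $0<t<\min(p,q)$, the above minimum is at least $t$ exactly on ${\cal Q}(p-t,q-t)$. Cutting ${\cal Q}(p,q)$ into two triangles, we find its area and the integral of $y_1$ over it:
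\[
{\cal A}(p,q)=\frac{p^2+4pq+q^2}{4},\qquad{\cal I}(p,q)=\frac{5p^3+30p^2q+24pq^2+4q^3}{72}.
\]
Note that ${\cal A}$ is symmetric, and ${\cal I}(q,p)\leq{\cal I}(p,q)$ when $p\geq q$. With $h=\min(p,q)$ and $\delta=|p-q|$, we obtain
\begin{align*}
f(G)&\leq\frac{\int_0^h{\cal I}(t+\delta,t)\,dt}{\int_0^h{\cal A}(t+\delta,t)\,dt}=\frac{63h^3+132h^2\delta+90h\delta^2+20\delta^3}{72(h+\delta)(2h+\delta)}\\
&\leq\frac5{18}\Big[\delta+\frac{3h}2+\frac{3h^2}{20(2h+\delta)}\Big].
\end{align*}
The square of the last bracket is at most
\[
\big(\delta+\tfrac{3h}2\big)^2+\tfrac3{10}h^2+\big(\tfrac3{40}\big)^2h^2\leq\delta^2+3\delta h+3h^2=p^2+pq+q^2=\tfrac32\|G\|_2^2 .
\]
As $\frac5{18}\sqrt{3/2}=c_3$, this is (\ref{key}) for $d=3$.

For large $d$, normalize $\|G\|_2=1$, let $\gamma_1$ be the largest eigenvalue, and put $Y_a=d\,\langle u_a|G|u_a\rangle$. We must show that
\begin{equation}
\E\max_aY_a\leq(H_d-1)\sqrt{d/(d-1)} .
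\label{goal}
\end{equation}
If $z=g/\|g\|$ is a uniform unit vector of $\mathbb{C}^k$ and $A$ is traceless, then $k\langle z|A|z\rangle=\E[Q(A)\,|\,z]$. By Jensen's inequality, the upper bound in (\ref{mgf}) therefore also holds with $k\langle z|A|z\rangle$ in place of $Q(A)$.

Suppose first that $\gamma_1\leq0.99$. With $t=1/0.995$ we have $tG\leq0.995\,\I$, so that $\ln\E\,e^{tY_a}\leq100\,t^2$ and
\[
\E\max_aY_a\leq\frac1t\ln\sum_a\E\,e^{tY_a}\leq0.995\ln d+101 .
\]
Since $H_d\geq\ln d$, this gives (\ref{goal}) for large $d$.

Suppose now that $\gamma_1>0.99$, with eigenvector $\phi$. Write $G=b\,(|\phi\rangle\langle\phi|-\I/d)+G'$, where $b=\gamma_1d/(d-1)>0.99$ and $G'$ is traceless and supported on $\phi^\perp$. With $\sigma=\|G'\|_2$, we have
\begin{equation}
b=\sqrt{d/(d-1)}\,\sqrt{1-\sigma^2},\qquad\sigma^2\leq1-\gamma_1^2,\qquad b-6\sigma\geq0.14 .
\label{b}
\end{equation}
The case $\sigma=0$ was treated above, so let $\sigma>0$. We decompose $Y_a=b(X_a-1)+\xi_a$, with $\xi_a=d\,\langle u_a|G'|u_a\rangle$. The Haar measure is invariant under the unitaries fixing $\phi$. Hence, given $X$, we have $\xi_a=(d-X_a)\langle z_a|G'|z_a\rangle$ with $z_a$ uniform on the unit sphere of $\phi^\perp$. In particular, $\E[\xi_a|X]=0$. For $d\geq101$, the operators $\pm(d-X_a)G'/(3\sigma(d-1))$ have Hilbert--Schmidt norm at most $0.34$, so (\ref{mgf}) gives $\E[e^{\pm\xi_a/(3\sigma)}|X]\leq1.1$.

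Let $*$ be the index maximizing $X_a$, and put $t=1/(6\sigma)$ and $\tau=tb>1$. By the Cauchy--Schwarz inequality, $\E[e^{t(\xi_a-\xi_*)}|X]\leq1.1$. Using $\max(y,0)\leq e^{ty}/t$ and (\ref{dirichlet}), we find
\[
\E\max_aY_a\leq\E Y_*+\E\sum_{a\neq*}\max(Y_a-Y_*,0)\leq b(H_d-1)+\frac{1.1}{t}\,\E\sum_{a\neq*}e^{-\tau(X_*-X_a)} .
\]
By (\ref{dirichlet}) and Jensen's inequality, the last expectation can only increase if the $X_a$ are replaced by the $E_a$. The successive gaps between the $E_a$, counted from the top, are independent exponential variables with means $1,\frac12,\frac13,\dots$ That expectation is therefore at most $\sum_{j\geq1}\pi_j$, where $\pi_j=\prod_{i=1}^j\frac{i}{i+\tau}$ and $\pi_0=1$. The identity $(\tau-1)\pi_j=j\pi_{j-1}-(j+1)\pi_j$ telescopes and bounds this sum by $1/(\tau-1)$. With (\ref{b}), we arrive at
\[
\E\max_aY_a\leq b(H_d-1)+\frac{1.1\cdot36\,\sigma^2}{b-6\sigma}\leq(H_d-1)\sqrt{\frac{d}{d-1}}\Big(1-\frac{\sigma^2}2\Big)+300\,\sigma^2 .
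\]
This gives (\ref{goal}) once $H_d-1\geq600$. The proof of (\ref{key}), and with it that of (III), is complete.

The limits of these results should be stated. The codes in (\ref{state}) are obtained by averaging, not in closed form. We have excluded GHZ states, but not Dicke states, and the two constants in (\ref{law}) do not match. Our crude estimates give the astronomically large value $\ln d_0=20400$. For $4\leq d<d_0$, statement (III) would follow from inequality (\ref{key}), which we expect to hold but have not proved. Above all, we have not decided whether \emph{every} incompatible family in dimension $d\geq3$ leads to a violation.

We can now return to the two positions from which we started. When $M$ is incompatible, so are the joint measurements $\bigotimes_iM_{a_i|x_i}$. Indeed, a parent for them would give a parent for $M$, on fixing the settings and the state of all parties but one and discarding their outcomes. By (II), for any given $N$, every incompatible family has a noisy version that is incompatible at both the local and the joint level, and yet passes all $N$-party Bell-tests. So, at a fixed number of parties, neither of the two notions of incompatibility characterizes a violation. For qubits, what can be guaranteed is a trade-off between the amount of local incompatibility and the number of parties: a margin $\varepsilon$ of visibility above the compatibility threshold is always revealed by of order $1/\varepsilon$ parties and, as $\varepsilon$ tends to zero for a given family, cannot be revealed by a number of smaller order.

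\end{document}
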